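\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\GL}{\mathsf{GL}}
\newcommand{\hgl}{\mathcal{H}\GL}
\newcommand{\sgl}{\mathcal{S}\GL^{\infty}_{\omega_1}}
\newcommand{\kp}{\mathsf{KP}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\prov}{\mathsf{Pr}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\It}{\mathsf{It}}
\newcommand{\Rig}{\mathsf{Rig}}
\newcommand{\Lad}{\mathsf{Lad}}
\newcommand{\Crit}{\mathsf{Crit}}
\newcommand{\Can}{\mathsf{Can}}
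\newcommand{\Bd}{\mathsf{Bd}}
\newcommand{\Early}{\mathsf{Early}}
\newcommand{\Cnt}{\mathsf{Cnt}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}

\title{Infinitary provability logic is not axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mojtahedi, Pakhomov and Sold\`a interpreted the infinitary modal language by
means of infinitary provability over an admissible set $A$. For $A=L_\alpha$
with $\alpha$ countable and stable, and for $\Sigma$-sound theories containing
$V=L$, they placed the resulting provability logic between a Hilbert-style
system and a Kripke complete non-well-founded system, and they asked whether
the two systems coincide. We show that both inclusions are strict, and that no
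$A$-effective calculus closes the gap: the provability logic is
$\Pi_2$-complete over $A$. For the base theory $\kp[A]$ this holds for every
admissible $A=L_\alpha$ with $\alpha>\omega$, with no assumption of stability
or countability, and without the axiom $V=L$. We also show that Kripke
validity is $\boldsymbol\Pi^1_2$-complete, so that no calculus with
well-founded countable proofs and Borel rules is Kripke complete, and that
stability is necessary for the known upper bound.
\end{abstract}

\section{Introduction}

The modal logic $\GL$ can be described in three ways: by a Hilbert-style
calculus, by validity in transitive conversely well-founded Kripke frames
\citep{segerberg}, and as the set of principles of provability that Peano
arithmetic can verify \citep{solovay}. This paper is about what becomes of
this coincidence when infinite conjunctions and disjunctions are allowed.

All three descriptions were carried over to the infinitary language by
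\citet*{mps}. They introduced a Hilbert-style system $\hgl_{\omega_1}$, its
version $\hgl[A]$ for an admissible set $A$, and a non-well-founded calculus
$\sgl$ that proves exactly the Kripke valid formulas. They also developed
formalized provability for extensions $\T$ of an infinitary Kripke--Platek set
theory $\kp[A]$. Writing $\PL(\T)$ for the provability logic of $\T$, their
main result is
\begin{equation}\label{eq:sandwich}
\hgl[A]\ \subseteq\ \PL(\T)\ \subseteq\ \sgl\cap A .
\end{equation}
The second inclusion is proved for $A=L_\alpha$ with $\alpha$ countable and
stable, and for $\Sigma$-sound $\T$ containing $V=L$.\footnote{The proof uses
that $L_\alpha$ is a $\Sigma_1$-elementary substructure of $V$. We take this as
part of the setting. It implies that every element of $A$ is countable in $A$.}
They left open whether $\hgl_{\omega_1}$ is Kripke complete, whether any
natural well-founded calculus is, and what $\PL(\T)$ actually is.

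There is a precedent for negative answers. \citet{montagna} showed that the
predicate version of $\GL$ is neither Kripke complete nor arithmetically
complete. \citet{artemov} proved that the always true predicate principles form
a non-arithmetical set, and \citet{vardanyan} that the always provable ones
form a $\Pi^0_2$-complete set; see also \citet{visser}, and
\citet{rybakov,razumnyi} for recent work on predicate $\GL$. The arguments of
Artemov and Vardanyan use quantifiers to speak about the elements of the
ambient model. An infinitary propositional formula cannot do this, since its
conjunctions range over fixed standard sets.

We show that the infinitary logic nevertheless behaves like the predicate one.
In Section~\ref{sec:hilbert} we exhibit a formula that is Kripke valid, belongs
to $\PL(\T)$ for all $A\ni\omega$ and all $\T$, and is not provable in the
Hilbert-style systems. This answers Question~3.3 of \citet{mps}. We also show
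that Kripke validity is $\boldsymbol\Pi^1_2$-complete, which excludes all
reasonable well-founded calculi.

Our main result, Theorem~\ref{thm:main}, is that $\PL(\T)$ is
\emph{$\Pi_2$-complete over $A$}. It holds for every admissible $A=L_\alpha$
with $\alpha>\omega$, and for every $\T$ defined with hereditarily countable
parameters that is either true in $A$, or $\Sigma$-sound and able to prove
Shoenfield--L\'evy absoluteness. This covers $\kp[A]$ itself and all theories
in the setting of \eqref{eq:sandwich}. So there is no infinitary Solovay
theorem for any $A$-effective calculus. We also prove that $\sgl$ is unsound
for the provability interpretation, and that the second inclusion in
\eqref{eq:sandwich} can fail without stability.

The proof has two parts. The first, in Section~\ref{sec:simulation}, simulates
arbitrary $\Pi$ statements about a real by modal formulas. It combines the
self-referential idea of the Friedman--Goldfarb--Harrington theorem
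\citep[see][]{joosten,kurahashi} with the tree of \citet{shoenfield}. The
device of forcing a set to be decidable by a modal condition comes from the
work of Artemov and Vardanyan. The second part, in Section~\ref{sec:main},
builds a modal formula that diagonalizes against its own interpretations.

\section{Infinitary modal logic and formalized provability}\label{sec:prelim}

In this section we recall the framework. We then isolate two things that a
modal formula can say: that a real exists, and that a relation is well-founded.
Our metatheory is $\mathsf{ZFC}$, and a \emph{real} is a subset of $\omega$.
For basic facts on $\kp$ we refer to \citet{barwise}.

\subsection{The framework}

Modal formulas are built from variables by $\neg$, $\to$, $\Box$ and by
$\bigwedge$, $\bigvee$ applied to sets of formulas; $\lozenge$ is
$\neg\Box\neg$. The system $\hgl_{\omega_1}$ allows countable sets. It consists
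of infinitary classical logic, necessitation, the axioms $\mathsf K$ and
$\mathsf 4$, L\"ob's axiom, and the Barcan formula
$\bigwedge_{B\in X}\Box B\to\Box\bigwedge X$. The system $\hgl[A]$ has the same
axioms and rules for the formulas belonging to $A$. A formula is \emph{Kripke
valid} if it holds everywhere in all transitive conversely well-founded models.
About $\sgl$ we need only that it proves exactly the Kripke valid countable
formulas \citep[Theorems 3.9 and 3.11]{mps}.

Throughout, $A$ is an admissible set with $\omega\in A$, and $A$ contains an
infinite sequence of propositional variables. The first-order language consists
of the infinitary $\in$-formulas in $A$, with a constant for each $a\in A$. We
denote this constant by $a$. The theory $\kp[A]$ consists of $\kp$, the true
sentences $a\in b$ and $a\notin b$, and the sentences
$\forall x\,(x\in a\to\bigvee_{b\in a}x=b)$. By a $\Sigma$ or $\Pi$ formula we
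always mean a finitary one, possibly with constants.

The letter $\T$ denotes a theory whose axioms are defined over $A$ by a
$\Sigma$ formula and provably include those of $\kp[A]$. We write
$\T\vdash\varphi$ for infinitary derivability in $A$, and $\prov$ for the
$\Sigma$ formula defining it. We omit G\"odel corners, we write $\dot x$ for
the constant naming the value of $x$, and we put
$\Con(\varphi):=\neg\prov(\neg\varphi)$. The theory is \emph{$\Sigma$-sound} if
its $\Sigma$ theorems are true in $A$. We use the following facts from
\citet[Section~4]{mps}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\T$ proves every $\Sigma$ sentence true in $A$. It proves
$\forall x\in a\,\varphi(x)\lr\bigwedge_{b\in a}\varphi(b)$ for $a\in A$. In
particular it proves the axiom of infinity.
\item\label{F2} $\Sigma$ formulas have a parameter-free $\Sigma$ truth
predicate, provably in $\kp[A]$, and
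$\T\vdash\varphi(x_1,\dots,x_n)\to\prov(\varphi(\dot x_1,\dots,\dot x_n))$ for
each $\Sigma$ formula $\varphi$.
\item\label{F3} The diagonal lemma holds, with free variables, and $\Sigma$
formulas have $\Sigma$ fixed points.
\item\label{F4} $\prov$ is closed under the rules of infinitary logic, and it
satisfies the derivability conditions and L\"ob's theorem. These facts are
proved in $\kp$, so $\T$ proves them for all sentences of its own universe.
\end{enumerate}

An \emph{interpretation} $*$ maps the modal formulas in $A$ to first-order
sentences in $A$, commutes with the connectives, and satisfies
$(\Box B)^*=\prov(B^*)$. The \emph{provability logic} $\PL(\T)$ is the set of
$B\in A$ such that $\T\vdash B^*$ for all $*$. The classes $\Sigma_n(A)$ and
$\Pi_n(A)$ allow parameters. A $\Pi_2(A)$ set is \emph{complete} if every
$\Pi_2(A)$ set is its preimage under a total $\Sigma_1(A)$ function.

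\begin{lemma}\label{lem:upper}
If $(B_a)_{a\in I}\in A$ is a family of modal formulas and $*$ is an
interpretation, then $(B_a^*)_{a\in I}\in A$. The set $\PL(\T)$ is $\Pi_2(A)$.
\end{lemma}
\begin{proof}
The variable-free formulas $t_a:=\bigwedge\{t_b:b\in a\}$ are pairwise distinct
and are fixed by $*$. So the required family can be read off the sentence
$(\bigwedge_{a\in I}(t_a\to B_a))^*\in A$. Hence $B\in\PL(\T)$ iff for every
assignment in $A$ of sentences to the variables of $B$, the resulting sentence
is provable. This is a $\Pi_2$ condition.
\end{proof}

\begin{definition}
A finitary formula is \emph{small} if its constants name sets that are
hereditarily countable in $A$. A theory is \emph{small} if its axioms are
defined by a small $\Sigma$ formula.
\end{definition}

The theory $\kp[A]$ is always small. If $A$ is \emph{locally countable}, that
is, each of its elements is countable in $A$, then every $\T$ is small. If $\T$
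is small, then so is $\prov$. The diagonal construction preserves smallness.

\subsection{Reals in the modal language}

Bold letters denote sequences $\bp=(p_n)_{n\in\omega}\in A$ of distinct
variables, and different sequences have no variable in common. At a world of a
Kripke model, $\bp$ \emph{codes} the set of $n$ such that $p_n$ is true there.
For an interpretation $*$ we write $\bp^*\approx x$ for
$\bigwedge_n(p_n^*\lr n\in x)$, where $x$ ranges over reals.

Let $\varphi(x,y)$ be an arithmetical formula, possibly with real parameters
from $A$. We obtain a propositional formula $\tr{\varphi(\bp,\bs)}\in A$ as
follows. Replace number quantifiers by conjunctions and disjunctions over
$\omega$, replace $n\in x$ by $p_n$ and $n\in y$ by $s_n$, and replace the
other atomic formulas by their truth values. This formula holds at a world iff
$\varphi$ holds of the reals coded there. By \ref{F1} and induction on
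$\varphi$,
\begin{equation}\label{eq:translation}
\T\vdash\bp^*\approx x\wedge\bs^*\approx y\to
\bigl(\tr{\varphi(\bp,\bs)}^*\lr\varphi(x,y)\bigr).
\end{equation}
In general $\T$ does not prove that $\bp^*\approx x$ for some $x$. To ensure
this we use the formula
\[
\Rig(\bp):=\bigwedge_n\bigl((p_n\wedge\Box p_n)\vee
(\neg p_n\wedge\Box\neg p_n)\bigr).
\]
A \emph{$\Sigma$ term} is a $\Sigma$ formula $\kappa(x)$ that, provably in
$\T$, holds only of reals and of at most one.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item For every $*$,
$\T\vdash(\Rig(\bp)\wedge\lozenge\top)^*\to
\exists x\,(\bp^*\approx x\wedge\prov(\bp^*\approx\dot x))$.
\item If $\kappa$ is a $\Sigma$ term and
$p_n^*=\exists x\,(\kappa(x)\wedge n\in x)$ for all $n$, then
$\T\vdash\kappa(x)\to\bp^*\approx x\wedge\Rig(\bp)^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, reason in $\T$. The hypothesis makes $p_n^*$,
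$\prov(p_n^*)$ and $\neg\prov(\neg p_n^*)$ equivalent for each $n$. The
sequence $(p_n^*)_n$ is named by a constant. So by \ref{F1} and
$\Delta$-separation, $x=\{n:\prov(p_n^*)\}$ is a set. We have
$\prov(p_n^*\lr n\in\dot x)$ for each $n$, and hence
$\prov(\bp^*\approx\dot x)$.

For the second item, $\T\vdash\kappa(x)\to\bp^*\approx x$ by uniqueness. Then
\ref{F2} gives $\T\vdash\kappa(x)\to\prov(\bp^*\approx\dot x)$, and
$\Rig(\bp)^*$ follows.
\end{proof}

\subsection{Well-foundedness in the modal language}

The next lemma is a familiar use of L\"ob's theorem; compare
\citet[Example~3.1]{mps} and \citet[Proposition~2]{shamkanov}. What matters
here is that $Y$ need not be standard.

\begin{lemma}\label{lem:lob}
$\T$ proves the following. Let $(\varphi_n)_{n\in\omega}$ be a sequence of
sentences and $Y\subseteq\omega$. If for each $n\in Y$ there is $m\in Y$ with
$\prov(\varphi_n\to\Con(\varphi_m))$, then $\prov(\neg\varphi_n)$ for all
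$n\in Y$.
\end{lemma}
\begin{proof}
For $\delta:=\bigvee_{n\in Y}\varphi_n$ we have
$\prov(\delta\to\Con(\delta))$. So $\prov(\neg\delta)$ by \ref{F4}.
\end{proof}

A relation $R\subseteq\omega^2$ is \emph{well-founded} if every non-empty
$Y\subseteq\omega$ has an element $n$ such that $m\mathrel Rn$ for no $m\in Y$.
For a relation $R(x,y)\subseteq\omega^2$ defined arithmetically from $x$ and
$y$, the \emph{ladder formula} is
\[
\Lad(R(\bp,\bs);\bq):=\bigwedge_n\lozenge q_n\ \wedge\
\bigwedge_{m,n}\bigl(\tr{(m,n)\in R(\bp,\bs)}\to\Box(q_n\to\lozenge q_m)\bigr).
\]

\begin{lemma}\label{lem:ladder-kripke}
Suppose that the ladder formula holds at a world of a transitive conversely
well-founded model at which $\bp,\bs$ code $x,y$. Then $R(x,y)$ is
well-founded. Conversely, if $R(x,y)$ is well-founded, the ladder formula holds
at the root of such a model in which $\bp,\bs$ code $x,y$ at every world.
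\end{lemma}
\begin{proof}
An $R(x,y)$-descending sequence $n_0,n_1,\dots$ would give an ascending chain
of worlds satisfying $q_{n_0},q_{n_1},\dots$. For the converse, take the worlds
$n\in\omega$ and a root that sees all of them. Let $n$ see $m$ iff $(m,n)$ is
in the transitive closure of $R(x,y)$, and make $q_n$ true only at $n$.
\end{proof}

On the first-order side, ladders correspond to iterated consistency. As usual
\citep[cf.][]{beklemishev}, we define it by diagonalization. Let $D$ be a $\Pi$
formula with
\[
\T\vdash D(R,n)\lr\forall m\in\omega\,
\bigl(m\mathrel Rn\to\Con(D(\dot R,\dot m))\bigr),
\]
and put $\It(R):=\forall n\in\omega\,\Con(D(\dot R,\dot n))$. Both formulas are
small if $\T$ is.

\begin{lemma}\label{lem:ladder}
\begin{enumerate}
\item For every $*$, $\T$ proves that if $\bp^*\approx x$, $\bs^*\approx y$ and
$\Lad(R(\bp,\bs);\bq)^*$, then $R(x,y)$ is well-founded and $\It(R(x,y))$
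holds.
\item Let $A=L_\alpha$, let $\T$ be $\Sigma$-sound, and let $R\in A$ be a
relation on $\omega$. If $\T\vdash\neg\It(R)$, then $A$ contains an infinite
$R$-descending sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, reason in $\T$ and put $R=R(x,y)$ and $\varphi_n=q_n^*$. By
\eqref{eq:translation} and \ref{F1} we have $\Con(\varphi_n)$ for all $n$, and
$\prov(\varphi_n\to\Con(\varphi_m))$ whenever $m\mathrel Rn$. So $R$ is
well-founded by Lemma~\ref{lem:lob}. Now let
$\chi:=\bigwedge_n(\varphi_n\to D(\dot R,\dot n))$. For $m\mathrel Rn$ we have
\[
\prov\bigl(\prov(\chi)\wedge\varphi_n\to\Con(D(\dot R,\dot m))\bigr).
\]
The axioms for the constants $\dot R$ and $\omega$ determine the
$R$-predecessors of $n$. So the defining equivalence of $D$ gives
$\prov(\prov(\chi)\wedge\varphi_n\to D(\dot R,\dot n))$. Thus
$\prov(\prov(\chi)\to\chi)$, and $\prov(\chi)$ by L\"ob's theorem. Together
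with $\Con(\varphi_n)$ this gives $\Con(D(\dot R,\dot n))$ for all $n$.

For the second item, let $Y=\{n:\T\vdash\neg D(R,n)\}$. By $\Sigma$-soundness,
$Y$ is non-empty and each $n\in Y$ has an $R$-predecessor $m\in Y$. Choose $m$
by taking the $<_L$-least pair consisting of such an $m$ and a witness for its
membership in $Y$. This choice is $\Sigma_1(A)$, so iterating it gives a
descending sequence in $A$.
\end{proof}

\section{Incompleteness of well-founded proof systems}\label{sec:hilbert}

In this section we show that the first inclusion in \eqref{eq:sandwich} is
always strict. Let $J$ be the formula
\[
\bigwedge_n(\Box a_n\lr\neg\Box b_n)\ \wedge\
\bigwedge_n\Bigl(\Box a_n\to\bigvee_m\bigl(\Box a_m\wedge
\Box(q_n\to\lozenge q_m)\bigr)\Bigr)\ \to\
\bigwedge_n(\Box a_n\to\Box\neg q_n),
\]
where the $a_n,b_n,q_n$ are variables. It is modelled on the predicate formula
$\forall x\exists y\,\Box(\Box Py\to Px)\to\forall x\,\Box Px$ of
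\citet{montagna}. The direct infinitary transcription of that formula is
provable in $\hgl_{\omega_1}$. The new feature of $J$ is the restriction to a
set of indices that later worlds cannot recover.

\begin{theorem}\label{thm:hilbert}
The formula $J$ is Kripke valid, and it belongs to $\PL(\T)$ for every $A$ with
$\omega\in A$ and every $\T$. It is provable neither in $\hgl_{\omega_1}$ nor
in any $\hgl[A]$.
\end{theorem}
\begin{proof}
Suppose that the antecedent holds at a world $w$, and let
$Y=\{n:w\models\Box a_n\}$. Every successor of $w$ that satisfies
$\bigvee_{n\in Y}q_n$ sees another one. In a conversely well-founded model
there is therefore none, so $J$ is Kripke valid. In $\T$, the first conjunct of
the antecedent makes $Y=\{n:\prov(a_n^*)\}$ a set by $\Delta$-separation, and
Lemma~\ref{lem:lob} gives the conclusion. So $J\in\PL(\T)$.

Suppose that $\hgl_{\omega_1}\vdash J$. The proof uses L\"ob's axiom
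$\Box(\Box B\to B)\to\Box B$ for a countable set $\Lambda$ of formulas $B$. For
a strict linear order $\lhd$ of $\omega$ and a set $Y\subseteq\omega$, we
define a transitive model $\mathcal K(\lhd,Y)$. Its worlds are the numbers
$n\in\omega$, endpoints $e_n$ for $n\in\omega$, and a root that sees all other
worlds. The world $n$ sees exactly the $m\lhd n$. The valuation is as follows.
\begin{itemize}
\item $q_n$ is true only at $n$.
\item $a_n$ is true everywhere, except at $e_n$ when $n\notin Y$.
\item $b_n$ is true everywhere, except at $e_n$ when $n\in Y$.
\item All other variables are false.
\end{itemize}
Truth at a world $n\in\omega$ does not depend on $Y$. By induction on formulas,
it is a Borel property of $\lhd$.

Call $\lhd$ \emph{good} if for each $B\in\Lambda$ the set
$\{n:n\not\models B\}$ is empty or has a $\lhd$-least element. The good orders
form a Borel set that contains all well-orders. The set of well-orders is not
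Borel \citep[see][]{kechris}. So there are a good order $\lhd$ and a non-empty
set $Y$ with no $\lhd$-least element.

In $\mathcal K(\lhd,Y)$, a world that sees a counterexample to some
$B\in\Lambda$ sees one that satisfies $\Box B$, namely an endpoint or the least
$n$ with $n\not\models B$. So the instances of L\"ob's axiom in the proof hold
everywhere. The other axioms hold in all transitive models, and the rules
preserve truth at all worlds. Hence $J$ holds at the root. But at the root
$\Box a_n$ holds iff $n\in Y$, $\Box b_n$ holds iff $n\notin Y$, and
$\Box(q_n\to\lozenge q_m)$ holds for $m\lhd n$. So the antecedent of $J$ is
true there. The conclusion is false, since $\lozenge q_n$ holds for every $n$.
This is a contradiction.

Finally, if $\hgl[A]\vdash J$, then by L\"owenheim--Skolem the same holds for a
countable admissible set, up to renaming variables. For countable $A$ we have
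$\hgl[A]\subseteq\hgl_{\omega_1}$.
\end{proof}

Adding $J$ as an axiom does not help. We code countable formulas by labelled
well-founded trees on $\omega$, as is done for Borel sets.

\begin{theorem}\label{thm:pi12}
The set of codes of Kripke valid formulas is $\boldsymbol\Pi^1_2$-complete.
Hence no calculus with countable well-founded proof trees, in which correctness
of an inference is a $\boldsymbol\Sigma^1_2$ condition on codes, proves exactly
the Kripke valid formulas.
\end{theorem}
\begin{proof}
A formula with a countermodel has a countable one: close a world under
witnesses for the countably many boxed subformulas. The existence of a
countable transitive conversely well-founded countermodel is $\Sigma^1_2$. So
validity is $\Pi^1_2$.

Every $\boldsymbol\Pi^1_2$ set has the form
$Q=\{x:R(x,y)\text{ is ill-founded for all }y\}$, where $R$ is arithmetical in
a real parameter. By Lemma~\ref{lem:ladder-kripke}, $x\in Q$ iff
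$\neg\Lad(R(x,\bs);\bq)$ is Kripke valid, where $x$ is treated as a parameter.
A code for this formula depends continuously on $x$. So validity is
$\boldsymbol\Pi^1_2$-complete, and hence not $\boldsymbol\Sigma^1_2$. The
theorems of a calculus as in the statement form a $\boldsymbol\Sigma^1_2$ set.
\end{proof}

\section{Modal simulation of set-theoretic statements}\label{sec:simulation}

Our goal in this section is the following. Given a $\Sigma$ statement $\sigma$,
we want a modal formula $\lozenge B$ that implies $\neg\sigma$ under every
interpretation, and that follows from $\neg\sigma$ under a suitable one.

Roughly, $B$ describes the first level of the constructible hierarchy that
contains a refutation of $B$, and it says that this level is too short to hold
a witness for $\sigma$. If $\sigma$ has a witness, then $B$ implies that the
refutation comes earlier. This can be checked, so $B$ is refutable in either
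case. If $\sigma$ is false, then a refutation would produce the very level that
$B$ describes, and so there is none.

\bigbreak

Let $\SL$ be the \emph{Shoenfield--L\'evy scheme}
\[
\forall w\subseteq\omega\,\bigl(\sigma(w)\to\sigma^{L[w]}(w)\bigr),
\qquad\sigma\text{ a parameter-free $\Sigma$ formula}.
\]
It is provable in $\mathsf{ZF}$. It also follows from $\kp[A]+V=L$, since
$L\subseteq L[w]$. From now on, unless stated otherwise, \emph{$A=L_\alpha$ for
an admissible $\alpha>\omega$, the theory $\T$ is small, and one of the
following holds}:
\begin{enumerate}[label=(\alph*)]
\item\label{caseA} $\T$ is $\Sigma$-sound and proves $\SL$;
\item\label{caseB} $\T$ is true in $A$.
\end{enumerate}
In both cases $\T$ is $\Sigma$-sound. Notice that $A=L_\alpha[w]$ for each real
$w\in A$.

\subsection{Towers}

We write $v\oplus d$ for the join of two reals. A real \emph{codes} a set $a$
if it describes an isomorphic copy of $(\mathrm{TC}(\{a\}),\in)$. Let $U(w)$ be
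the parameter-free $\Sigma$ formula saying that $w=v\oplus d$, that $d$ codes a
$\Sigma$ formula $\tau$ with two free variables, and that $\tau(v,d)$ is true.
A small formula has a code in $A$. So by \ref{F2}, for every small $\Sigma$
formula $\tau$ there is a real $d\in A$ with
\begin{equation}\label{eq:universal}
\kp[A]\vdash\forall v\subseteq\omega\,\bigl(U(v\oplus d)\lr\tau(v,d)\bigr).
\end{equation}

We regard $L_\beta[w]$ as a structure for the language $\{\in,X\}$, with $X$
interpreted by $w$. We need two sentences of this language.
\begin{itemize}
\item $\rho$: the elements satisfying $X$ form a set $w$, and $U(w)$.
\item $\rho_0$: the elements satisfying $X$ form a set $v\oplus d$, and $U(v)$.
\end{itemize}
Both persist to end extensions that add no elements to $X$. For a limit ordinal
$\lambda$, $L_\lambda[w]\models\rho$ implies $U(w)$, and
$L_\lambda[v\oplus d]\models\rho_0$ implies $U(v)$.

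\begin{definition}
A \emph{$w$-tower} is a real $y$ that lists, in a fixed way, a structure
$\fm=(\omega,E,X)$, a linear preorder $\preceq$ of $\omega$ with strict part
$\prec$, and the satisfaction relations of $\fm$ and of its substructures
$\fm_b$ with domain $\{a:a\prec b\}$, such that:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $E$ is extensional, and $\preceq$ has no greatest element;
\item\label{T2} for each $b$, the sets $\{c:c\mathrel Ea\}$ with $a\preceq b$
are exactly the subsets of $\fm_b$ definable over $\fm_b$ with parameters;
\item\label{T3} $a\in X$ iff, for some $n\in w$, $a$ is the $n$-th von Neumann
numeral of $\fm$.
\end{enumerate}
The tower is \emph{critical}, written $\Crit(w,y)$, if in addition:
\begin{enumerate}[label=(T\arabic*),resume]
\item\label{T4} $\fm\models\rho$, and no $\fm_b$ without a $\preceq$-greatest
element satisfies $\rho$;
\item\label{T5} every $a$ is definable in $\fm$ without parameters, and the
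least G\"odel number of a definition of $a$ is an increasing function of the
number $a$.
\end{enumerate}
The tower \emph{reaches} an ordinal $\beta$ if there is a sequence
$(K_\eta)_{\eta<\beta}$ of non-empty sets, called \emph{levels}, such that
$K_\eta$ is the set of $\preceq$-least elements of
$\omega\setminus\bigcup_{\zeta<\eta}K_\zeta$. It has \emph{length} $\beta$ if
these levels also cover $\omega$. We write $\Can(w,y)$ if $y$ is a critical
$w$-tower that has a length.
\end{definition}

The formula $\Crit$ is arithmetical, and $\Can$ is a $\Sigma$ formula. The next
three lemmas use only standard set theory, and we prove them in
Section~\ref{sec:appendix}.

\begin{lemma}\label{lem:tower}
$\kp$ with infinity proves the following for each $w$-tower $y$ whose relation
$\prec$ is well-founded.
\begin{enumerate}
\item For each $\beta$, the tower reaches $\beta$ or has a length less than
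$\beta$.
\item If it reaches $\beta$, then its first $\beta$ levels form an
$E$-transitive substructure of $\fm$ isomorphic to $L_\beta[w]$.
\item If it is critical and has length $\lambda$, then $\lambda$ is the least
limit ordinal with $L_\lambda[w]\models\rho$, and $y$ is the only real with
$\Can(w,y)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:exist}
If $\lambda$ is the least limit ordinal with $L_\lambda[w]\models\rho$, then
there is a critical $w$-tower $y$ of length $\lambda$. If $w,\lambda\in A$,
then $y\in A$ and $A\models\Can(w,y)$.
\end{lemma}

The third lemma expresses ``the tower is too short to hold a witness for
$U(v)$'' as the well-foundedness of a relation.

\begin{lemma}\label{lem:search}
There are a relation $S(v,y)\subseteq\omega^2$, defined arithmetically from $v$
and $y$, and a $\Sigma$ formula $\Bd(v,d,\beta)$, both without parameters, such
that:
\begin{enumerate}[label=(S\arabic*)]
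\item\label{S1} $\T$ proves, for all reals $v,d$, that $U(v)$ implies
$\Bd(v,d,\beta)$ for some ordinal $\beta$;
\item\label{S2} $\T$ proves that if $\Bd(v,d,\beta)$ holds and $y$ is a
$(v\oplus d)$-tower that reaches $\beta$, then $S(v,y)$ is not well-founded;
\item\label{S3} if $v,d,y\in A$, if $y$ is a $(v\oplus d)$-tower of length
$\lambda<\alpha$, and if $A$ contains an infinite $S(v,y)$-descending sequence,
then $A\models U(v)$. In case \ref{caseA} we moreover have
$L_\lambda[v\oplus d]\models\rho_0$.
\end{enumerate}
\end{lemma}

\subsection{A self-referential statement}

Let $R(v,y)$ be the disjoint union of $S(v,y)$ and the relation $\prec$ of $y$,
placed on the even and the odd numbers respectively. Consider the small formula
\[
\theta(v,d):=\exists y\,\bigl(\Can(v\oplus d,y)\wedge\It(R(v,y))\bigr).
\]
We apply \eqref{eq:universal} to $\tau(v,d):=\prov(\neg\theta(\dot v,\dot d))$
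and fix the resulting real $d\in A$. Writing $\theta(v)$ for $\theta(v,d)$, we
have
\begin{equation}\label{eq:fixed}
\kp[A]\vdash\forall v\subseteq\omega\,
\bigl(U(v\oplus d)\lr\prov(\neg\theta(\dot v))\bigr).
\end{equation}
Let $\Gamma$ be the small sentence
\[
\forall v\subseteq\omega\,\bigl(\prov(\neg\theta(\dot v))\to U(v)\bigr).
\]

\begin{lemma}\label{lem:gamma}
$\Gamma$ is true in $A$, and $\T+\Gamma$ is consistent.
\end{lemma}
\begin{proof}
Let $v\in A$ be a real with $\T\vdash\neg\theta(v)$, and put $w=v\oplus d$. By
\eqref{eq:fixed}, $U(w)$ holds in $A=L_\alpha[w]$. So there is a least limit
$\lambda<\alpha$ with $L_\lambda[w]\models\rho$. Let $y\in A$ be the tower of
Lemma~\ref{lem:exist}. By \ref{F1}, $\T\vdash\Can(w,y)$, and hence
$\T\vdash\neg\It(R(v,y))$. By Lemma~\ref{lem:ladder}, $A$ contains an infinite
$R(v,y)$-descending sequence. As $\prec$ is well-founded, the sequence lies in
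$S(v,y)$. So $A\models U(v)$ by \ref{S3}. Thus $\Gamma$ is true in $A$, and
case \ref{caseB} is finished.

In case \ref{caseA} the argument also gives $L_\lambda[w]\models\rho_0$. By
\eqref{eq:fixed} and persistence, $A$ therefore satisfies the $\Pi$ sentence
\[
\Gamma_0:\quad\text{for all reals $v$ and limit ordinals $\mu$, if }
L_\mu[v\oplus d]\models\rho\text{, then }L_\mu[v\oplus d]\models\rho_0 .
\]
Since $\T$ is $\Sigma$-sound, $\T+\Gamma_0$ is consistent. This theory proves
$\Gamma$. Indeed, $\prov(\neg\theta(\dot v))$ gives $U(v\oplus d)$ by
\eqref{eq:fixed}. By $\SL$, $\rho$ holds in $L_\mu[v\oplus d]$ for some limit
$\mu$. Then $\Gamma_0$ gives $U(v)$.
\end{proof}

\subsection{The simulation theorem}

\begin{theorem}\label{thm:simulation}
Let $\sigma(x,i)$ be a small $\Sigma$ formula, where $x$ ranges over reals and
$i$ over $\omega$. There is a sequence $(C_i)_{i\in\omega}\in A$ of modal
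formulas, in the variables $\bp$ and some auxiliary variables, with the
following properties.
\begin{enumerate}
\item For every interpretation $*$ and every $i$,
\[
\T\vdash\prov(\bp^*\approx\dot x)\wedge\sigma(x,i)\to\neg C_i^* .
\]
\item For every $\Sigma$ term $\kappa$, not necessarily small, there is an
interpretation with $p_n^*=\exists x\,(\kappa(x)\wedge n\in x)$ such that, for
every $i$,
\[
\T+\Gamma\vdash\kappa(x)\wedge\neg\sigma(x,i)\to C_i^* .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:universal} there is a real $d'\in A$ such that, for
$v_i(x):=(x\oplus\{i\})\oplus d'$, the theory $\kp[A]$ proves
$\sigma(x,i)\lr U(v_i(x))$. Put $w_i(x):=v_i(x)\oplus d$. For each $i$ take new
sequences of variables $\bs^i$ and $\bq^i$, and define
\[
B_i:=\Rig(\bs^i)\wedge\tr{\Crit(w_i(\bp),\bs^i)}\wedge
\Lad\bigl(R(v_i(\bp),\bs^i);\bq^i\bigr),\qquad C_i:=\lozenge B_i .
\]
We fix $i$ and write $\bs,\bq,v,w$ for $\bs^i,\bq^i,v_i(x),w_i(x)$.

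We start with the first property. Let $\Early(w,\beta)$ say that
$L_\lambda[w]\models\rho$ for some limit $\lambda<\beta$. Both this formula and
its negation are $\T$-equivalent to $\Sigma$ formulas.

\smallskip\noindent\emph{Claim.}
$\T\vdash\bp^*\approx x\wedge\Bd(v,d,\beta)\wedge B_i^*\to
\theta(v)\wedge\Early(w,\beta)$.

\smallskip\noindent\emph{Proof of the Claim.}
Reason in $\T$ and assume the antecedent. The ladder formula implies
$\lozenge\top$, so Lemma~\ref{lem:rigid} gives a real $y$ with
$\bs^*\approx y$. By \eqref{eq:translation}, $y$ is a critical $w$-tower. By
Lemma~\ref{lem:ladder}, $\It(R(v,y))$ holds, and both $\prec$ and $S(v,y)$ are
well-founded. By \ref{S2}, $y$ does not reach $\beta$. So by
Lemma~\ref{lem:tower} it has a length $\lambda<\beta$, which is a limit ordinal
with $L_\lambda[w]\models\rho$. This gives $\Early(w,\beta)$. It also gives
$\Can(w,y)$, and hence $\theta(v)$. The Claim is proved.

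\smallskip
Now reason in $\T$, and assume $\prov(\bp^*\approx\dot x)$ and $\sigma(x,i)$.
Then $U(v)$ holds, and \ref{S1} gives $\beta$ with $\Bd(v,d,\beta)$. By
\ref{F2} and the Claim,
\[
\prov\bigl(B_i^*\to\theta(\dot v)\wedge\Early(\dot w,\dot\beta)\bigr).
\]
If $\Early(w,\beta)$ holds, then so does $U(w)$, and \eqref{eq:fixed} gives
$\prov(\neg\theta(\dot v))$. If it fails, then \ref{F2} gives
$\prov(\neg\Early(\dot w,\dot\beta))$. In both cases $\prov(\neg B_i^*)$ holds,
that is, $\neg C_i^*$.

For the second property, notice that
$\kappa_i(y):=\exists x\,(\kappa(x)\wedge\Can(w_i(x),y))$ is a $\Sigma$ term by
Lemma~\ref{lem:tower}. We interpret $p_n$ as required, and we put
\begin{align*}
s_n^*&:=\exists y\,(\kappa_i(y)\wedge n\in y),\\
q_n^*&:=\exists x\exists y\,\bigl(\kappa(x)\wedge\kappa_i(y)\wedge
D(R(v_i(x),y),n)\bigr).
\end{align*}
The definition is uniform in $i$ and $n$, so the whole assignment is in $A$. We
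claim that
\begin{equation}\label{eq:realize}
\T\vdash\kappa(x)\wedge\theta(v)\to B_i^* .
\end{equation}
Reason in $\T$. Let $y$ witness $\theta(v)$, and put $R=R(v,y)$. Then
$\kappa_i(y)$ holds. By Lemma~\ref{lem:rigid} we have $\bp^*\approx x$,
$\bs^*\approx y$ and $\Rig(\bs)^*$. The second conjunct of $B_i^*$ follows by
\eqref{eq:translation}. By \ref{F2} we have
$\prov(\kappa(\dot x)\wedge\kappa_i(\dot y))$, and hence
$\prov(q_n^*\lr D(\dot R,n))$ for all $n$. Now $\It(R)$ gives $\Con(q_n^*)$.
For $m\mathrel Rn$, the defining equivalence of $D$ and the derivability
conditions give $\prov(q_n^*\to\Con(q_m^*))$. So the third conjunct holds as
well, and \eqref{eq:realize} is proved.

Finally, reason in $\T+\Gamma$, and assume $\kappa(x)$ and $\neg\sigma(x,i)$.
Then $U(v)$ fails, so $\Gamma$ gives $\Con(\theta(\dot v))$. We also have
$\prov(\kappa(\dot x))$. So \eqref{eq:realize} gives $\Con(B_i^*)$, which is
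$C_i^*$.
\end{proof}

\section{An analogue of Vardanyan's theorem}\label{sec:main}

We now reduce a statement $\forall\xi\,\psi(\xi)$, where $\psi$ is a $\Sigma$
formula, to membership of a formula $\neg G$ in $\PL(\T)$. The formula $G$ does
two things.
\begin{enumerate}
\item It describes a well-order of $\omega$ whose order type does not satisfy
$\psi$. If $\forall\xi\,\psi(\xi)$ is true, this order is provably longer than
each ordinal of $A$. It then gives every interpretation an index $e\in\omega$.
\item It diagonalizes against all interpretations that have an index. Suppose
that the $e$-th interpretation makes $\bigvee_jr_{e,j}$ provable and
$r_{e,0},\dots,r_{e,j-1}$ refutable. Then $G$ demands that $r_{e,j}$ be
refutable. The $e$-th interpretation itself cannot meet this demand, but its
shift by one place does.
\end{enumerate}

\bigbreak

Fix a parameter-free $\Sigma$-definable function $F$ that, provably in $\kp$,
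maps the ordinals onto $L$. It maps $\alpha$ onto $A$. Let $\Cnt(\xi)$ be the
$\Sigma$ formula saying that $L$ contains an injection of $\xi$ into $\omega$.
A counterexample to $\psi$ may be uncountable in $A$. The next lemma deals with
this by a Rosser-style comparison of witnesses.

\begin{lemma}\label{lem:collapse}
For every parameter-free $\Sigma$ formula $\psi(\xi,\zeta)$ there is a small
$\Sigma$ formula $\psi'(\xi,\zeta)$ such that, for all $\xi,\zeta<\alpha$:
\begin{enumerate}
\item if $A\models\psi(\xi,\zeta)$, then $A\models\psi'(\xi,\zeta)$;
\item if $A\models\neg\psi(\xi,\zeta)$, then
$\T+\Gamma+\Cnt(\xi)+\neg\psi'(\xi,\zeta)$ is consistent.
\end{enumerate}
\end{lemma}
\begin{proof}
The theory $\T'=\T+\Gamma$ is small and consistent. We first show that it
proves no sentence $\neg\Cnt(\xi)$. The statement that it proves one is a small
$\Sigma$ sentence. Suppose that it is true in $A$. Choose a limit
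$\gamma<\alpha$ such that $L_\gamma$ satisfies it and contains, for each of its
parameters $c$, a map of $\omega$ onto $\mathrm{TC}(\{c\})$. The elements
definable in $L_\gamma$ from these finitely many maps form an elementary
substructure, which belongs to $A$ and is countable in $A$. Its transitive
collapse fixes the parameters. So $\T'\vdash\neg\Cnt(\bar\xi)$ for some
$\bar\xi$ that is countable in $A$. But $\T'\vdash\Cnt(\bar\xi)$ by \ref{F1}, a
contradiction.

Write $\psi$ as $\exists u\,\psi_0(u,\xi,\zeta)$ and provability in $\T'$ as
$\exists u\,\mathsf{Prf}'(u,\cdot)$, where $\psi_0$ and $\mathsf{Prf}'$ are
$\Delta_0$. By \ref{F3} there is a small $\Sigma$ formula $\psi'(\xi,\zeta)$
that is equivalent in $\kp[A]$ to
\[
\exists\beta\,\Bigl(\psi_0(F(\beta),\xi,\zeta)\wedge\forall\gamma\le\beta\
\neg\mathsf{Prf}'\bigl(F(\gamma),\ \Cnt(\dot\xi)\to
\psi'(\dot\xi,\dot\zeta)\bigr)\Bigr).
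\]
We claim that
\begin{equation}\label{eq:rosser}
\text{if }\T'\vdash\Cnt(\xi)\to\psi'(\xi,\zeta)\text{, then }
A\models\psi'(\xi,\zeta).
\end{equation}
Indeed, let $F(\gamma)$ be a proof. Then $\T$ proves that the quantifier
$\exists\beta$ can be bounded by $\gamma$. If $\psi'(\xi,\zeta)$ were false in
$A$, then $\T$ would refute it by \ref{F1}, and $\T'$ would prove
$\neg\Cnt(\xi)$. We have just excluded this.

Suppose that $\psi(\xi,\zeta)$ is true. If $\T'$ proves the implication in
\eqref{eq:rosser}, then $\psi'(\xi,\zeta)$ is true by \eqref{eq:rosser}.
Otherwise it is true by its definition. Suppose instead that $\psi(\xi,\zeta)$
is false. Then $\psi'(\xi,\zeta)$ is false, and \eqref{eq:rosser} gives the
required consistency.
\end{proof}

For a real $x$, let $m<_xn$ mean $\langle m,n\rangle\in x$, where
$\langle\cdot,\cdot\rangle$ is a pairing bijection. We say that $n$ has
\emph{position} $\eta$ in $x$ if $<_x$ restricted to $\{m:m<_xn\}$ is
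isomorphic to the ordinal $\eta$. This is a $\Sigma$ formula, and positions are
unique. Define propositional formulas by recursion on $\eta<\alpha$:
\[
O_{\eta,n}:=\bigwedge_m\Bigl(p_{\langle m,n\rangle}\to
\bigvee_{\eta'<\eta}O_{\eta',m}\Bigr)\wedge
\bigwedge_{\eta'<\eta}\bigvee_m\bigl(p_{\langle m,n\rangle}\wedge
O_{\eta',m}\bigr).
\]
By $\Sigma$-replacement, an element of a linear order has position $\eta$ iff
all its predecessors have positions and these are exactly the ordinals below
$\eta$. So induction on $\eta$ gives
\begin{equation}\label{eq:position}
\T\vdash\bp^*\approx x\wedge(\text{$<_x$ is a strict linear order})\to
\bigl(O_{\eta,n}^*\lr n\text{ has position $\eta$ in }x\bigr).
\end{equation}

We can now prove the main result. We repeat the standing assumptions in its
statement.

\begin{theorem}\label{thm:main}
Let $A=L_\alpha$, where $\alpha>\omega$ is admissible, and let $\T$ be a small
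theory extending $\kp[A]$. Suppose that $\T$ is true in $A$, or that $\T$ is
$\Sigma$-sound and proves $\SL$. Then $\PL(\T)$ is $\Pi_2(A)$-complete.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:upper} only hardness remains. Consider a set
$\{a:A\models\forall u\,\chi(u,a,c)\}$, where $\chi$ is a parameter-free
$\Sigma$ formula and $c\in A$. Let $\psi(\xi,\zeta)$ say that $F(\zeta)$ is a
pair $(a',c')$ and that $\chi(F(\eta),a',c')$ holds for all $\eta\le\xi$. The
map that sends $a$ to the least $\zeta$ with $F(\zeta)=(a,c)$ reduces the given
set to
\[
Z:=\{\zeta<\alpha:A\models\forall\xi\,\psi(\xi,\zeta)\}.
\]
If $\zeta\notin Z$, then $\psi(\xi,\zeta)$ fails for all sufficiently large
$\xi<\alpha$. Let $\psi'$ be given by Lemma~\ref{lem:collapse}.

By an \emph{array} we mean a family $(\varphi_{a,b})_{a,b\in\omega}$ of
sentences. This is a $\Delta$ notion. We define a small $\Sigma$ formula
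$\sigma(x,i)$ by two clauses.
\begin{itemize}
\item $\sigma(x,0)$ holds if $<_x$ is not a strict linear order of $\omega$, or
is not well-founded, or if there are ordinals $\xi,\zeta$ such that
$(\omega,<_x)$ is isomorphic to $\xi$, the number $0$ has position $\zeta$, and
$\psi'(\xi,\zeta)$ holds.
\item $\sigma(x,1+\langle e,j\rangle)$ holds if $e$ has a position $\eta$ in
$x$ and $F(\eta)$ is an array $(\varphi_{a,b})$ such that
$\prov(\bigvee_b\varphi_{e,b})$ holds and $\prov(\neg\varphi_{e,b})$ holds for
all $b<j$.
\end{itemize}
Let $(C_i)$ be given by Theorem~\ref{thm:simulation}, and write $C_{e,j}$ for
$C_{1+\langle e,j\rangle}$. With new variables $r_{e,j}$, put
\[
G_\zeta:=\lozenge\top\wedge\Rig(\bp)\wedge O_{\zeta,0}\wedge C_0\wedge
\bigwedge_e\Box\bigvee_jr_{e,j}\wedge
\bigwedge_{e,j}\bigl(C_{e,j}\vee\Box\neg r_{e,j}\bigr).
\]
The map $\zeta\mapsto G_\zeta$ is $\Sigma_1(A)$. We show that $\zeta\in Z$ iff
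$\neg G_\zeta\in\PL(\T)$.

\medskip\noindent\emph{Claim 1.} If $\zeta\in Z$, then
$\T\vdash\neg G_\zeta^*$ for every $*$.

\smallskip\noindent\emph{Proof of Claim 1.}
By Lemma~\ref{lem:upper}, the array $(r_{a,b}^*)$ is $F(\eta)$ for some
$\eta<\alpha$. By \ref{F1}, $\T$ proves this. By Lemma~\ref{lem:collapse} and
\ref{F1}, $\T$ also proves $\forall\xi\le\eta\ \psi'(\xi,\zeta)$.

Reason in $\T$ and assume $G_\zeta^*$. Lemma~\ref{lem:rigid} gives $x$ with
$\bp^*\approx x$ and $\prov(\bp^*\approx\dot x)$. Since $C_0^*$ holds,
Theorem~\ref{thm:simulation} gives $\neg\sigma(x,0)$. So $<_x$ is a well-order,
and $0$ has position $\zeta$ by \eqref{eq:position}. Enumerate $<_x$ in
increasing order by $\Sigma$-recursion up to $\eta$. Either it is isomorphic to
some $\xi\le\eta$, or some $e\in\omega$ has position $\eta$. The first
alternative would give $\sigma(x,0)$, so the second holds. By \ref{F1} we may
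argue by cases on the value of $e$.

We show by induction on $j$ that $\prov(\neg r_{e,j}^*)$ holds. Suppose that it
holds for all smaller indices. We have $\prov(\bigvee_br_{e,b}^*)$ by
$G_\zeta^*$, so $\sigma(x,1+\langle e,j\rangle)$ holds.
Theorem~\ref{thm:simulation} gives $\neg C_{e,j}^*$. The last conjunct of
$G_\zeta^*$ then gives $\prov(\neg r_{e,j}^*)$.

Thus $\prov(\bigwedge_j\neg r_{e,j}^*)$ and $\prov(\bigvee_jr_{e,j}^*)$ both
hold. This contradicts $(\lozenge\top)^*$.

\medskip\noindent\emph{Claim 2.} If $\zeta\notin Z$, then $\T+G_\zeta^*$ is
consistent for some $*$.

\smallskip\noindent\emph{Proof of Claim 2.}
Choose an infinite $\xi<\alpha$ with $\xi>\zeta$ and
$A\models\neg\psi(\xi,\zeta)$. By Lemma~\ref{lem:collapse}, the theory
\[
\T'':=\T+\Gamma+\Cnt(\xi)+\neg\psi'(\xi,\zeta)
\]
is consistent. Let $\kappa(x)$ say that there is a least $\gamma$ such that
$F(\gamma)$ is a bijection $g\colon\omega\to\xi$ with $g(0)=\zeta$, and that
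$x=\{\langle m,n\rangle:g(m)<g(n)\}$ for this $g$. This is a $\Sigma$ term, and
$\T''\vdash\exists x\,\kappa(x)$. We interpret $\bp$ and the auxiliary
variables as in the second part of Theorem~\ref{thm:simulation}.

For $\eta<\xi$, let $(\varphi^\eta_{a,b})$ be $F(\eta)$ if this is an array,
and the array with all entries $\bot$ otherwise. Let $\pi_{e,\eta}$ be the
$\Sigma$ sentence saying that $e$ has position $\eta$ in some $x$ with
$\kappa(x)$. We put
\[
r_{e,0}^*:=\bot,\qquad
r_{e,j+1}^*:=\bigwedge_{\eta<\xi}\Bigl(\pi_{e,\eta}\to
\varphi^\eta_{e,j}\vee\neg\bigvee_b\varphi^\eta_{e,b}\Bigr).
\]
This assignment belongs to $A$.

We first check that $\T\vdash\bigvee_jr_{e,j}^*$. Provably in $\T$, at most one
of the sentences $\pi_{e,\eta}$ holds. If none does, then $r_{e,1}^*$ holds. If
$\pi_{e,\eta}$ does, then either some $\varphi^\eta_{e,j}$ holds, and with it
$r_{e,j+1}^*$, or none does, and then $r_{e,1}^*$ holds. Hence $\T$ proves
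$(\bigwedge_e\Box\bigvee_jr_{e,j})^*$.

Now reason in $\T''$, and take $x$ with $\kappa(x)$. Lemma~\ref{lem:rigid} and
\eqref{eq:position} give $\Rig(\bp)^*$ and $O_{\zeta,0}^*$. The order $<_x$ has
type $\xi$, the number $0$ has position $\zeta$, and $\psi'(\xi,\zeta)$ fails.
So $\sigma(x,0)$ fails. Theorem~\ref{thm:simulation} gives $C_0^*$, which
implies $(\lozenge\top)^*$.

It remains to verify the last conjunct. Fix $e$ and $j$. If $j=0$, then
$\prov(\neg r_{e,j}^*)$ is trivial. If $\sigma(x,1+\langle e,j\rangle)$ fails,
then $C_{e,j}^*$ holds by Theorem~\ref{thm:simulation}. So suppose that $j>0$
and that $\sigma(x,1+\langle e,j\rangle)$ holds. The position $\eta$ of $e$ is
less than $\xi$. By \ref{F1} we may argue by cases on its value, and $\T$
computes $F(\eta)$ correctly. So we have
$\prov(\bigvee_b\varphi^\eta_{e,b})$ and $\prov(\neg\varphi^\eta_{e,j-1})$. We
also have $\prov(\pi_{e,\eta})$ by \ref{F2}. Together these give
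$\prov(\neg r_{e,j}^*)$.

Thus $\T''\vdash G_\zeta^*$. This proves Claim~2 and the theorem.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, $\PL(\T)$ is not
$\Sigma_2(A)$. In particular, it is not generated by any $\Sigma_1(A)$ set of
axioms and of rules whose sets of premises belong to $A$. Nor is it the set of
formulas valid in a $\Sigma_1(A)$ class of Kripke models from $A$. This applies
to $\kp[A]$ and to $\kp[A]+V=L$ for every admissible $\alpha>\omega$.
\end{corollary}
\begin{proof}
By \ref{F2} there is a universal $\Sigma_2(A)$ set, so some $\Pi_2(A)$ set is
not $\Sigma_2(A)$. The theorems of a calculus as described form a $\Sigma_1(A)$
set by Gandy's theorem \citep[Theorem~4.1]{mps}. The formulas valid in a class
as described form a $\Pi_1(A)$ set.
\end{proof}

We finish with the second inclusion in \eqref{eq:sandwich}. Recall that
$\alpha$ is \emph{stable} if $L_\alpha\prec_{\Sigma_1}L$.

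\begin{theorem}\label{thm:unsound}
Under the assumptions of Theorem~\ref{thm:main}, if $\alpha$ is stable, then
some theorem of $\sgl$ lies in $A$ but not in $\PL(\T)$. In particular,
throughout the setting of \eqref{eq:sandwich},
\[
\hgl[A]\ \subsetneq\ \PL(\T)\ \subsetneq\ \sgl\cap A .
\]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:simulation} to the formula $\sigma(x,i):=(x\ne x)$, and
let $N$ be the countable formula $\neg(\Box\bigwedge_n\neg p_n\wedge C_0)$. The
$\Sigma$ term $x=\emptyset$ gives an interpretation with
$\T+\Gamma\vdash\neg N^*$. So $N\notin\PL(\T)$ by Lemma~\ref{lem:gamma}.

Suppose that $N$ is not Kripke valid. Then $B_0\wedge\bigwedge_n\neg p_n$ holds
at a world of a transitive conversely well-founded model. The real coded there
by $\bs^0$ is a critical $w$-tower for $w=w_0(\emptyset)\in A$. Its relation
$\prec$ is well-founded by Lemma~\ref{lem:ladder-kripke}, so it has a length
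$\lambda$, and $L_\lambda[w]\models\rho$. Thus $L\models U(w)$, and
$A\models U(w)$ by stability. By \eqref{eq:fixed} and the truth of $\Gamma$ we
get $A\models U(v_0(\emptyset))$, that is, $A\models\sigma(\emptyset,0)$. This
is absurd. Hence $\sgl\vdash N$.

In the setting of \eqref{eq:sandwich}, $A$ is locally countable, so $\T$ is
small and falls under case \ref{caseA}. The inclusions are Theorems 4.27 and
5.11 of \citet{mps}, and the first is strict by Theorem~\ref{thm:hilbert}.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $A=L_\alpha$ be admissible and locally countable, with $\alpha>\omega$ not
stable. Then there is a theory $\T\supseteq\kp[A]+V=L$, true in $A$, such that
$\PL(\T)$ contains a formula that is not Kripke valid.
\end{theorem}
\begin{proof}
Some $\Sigma$ sentence with parameters from $A$ is true in $L$ and false in
$A$. It is small, so by \eqref{eq:universal} we may take it to be $U(w)$ for a
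real $w\in A$. Let $\chi_w$ say that no critical $w$-tower has a well-founded
relation $\prec$.

We check that $\chi_w$ is true in $A$. Suppose that $y\in A$ is a
counterexample, and apply Lemma~\ref{lem:tower} inside $A$. As $U(w)$ is false
in $A$, the tower has no length there. So it reaches every $\beta<\alpha$. Then
every real in $A$ is represented by an element of $\fm$, and is therefore
recursive in $y$. This is impossible, since the Turing jump of $y$ belongs
to~$A$.

Let $\T=\kp[A]+V{=}L+\chi_w$ and
\[
H:=\Rig(\bs)\wedge\tr{\Crit(w,\bs)}\wedge\Lad(\prec;\bq),
\]
where $\prec$ is the relation read off the real coded by $\bs$. By
Lemmas~\ref{lem:rigid} and~\ref{lem:ladder}, $\neg H\in\PL(\T)$. On the other
hand, $U(w)$ is true in $L$, so Lemma~\ref{lem:exist} gives a critical
$w$-tower that has a length. By Lemma~\ref{lem:ladder-kripke}, $H$ holds at the
root of a transitive conversely well-founded model.
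\end{proof}

\begin{remark}
Unlike its finitary counterpart, the logic $\PL(\T)$ depends on $\T$ even for
true theories. Let $\T$ be small and true in $A$, and take $N$ and $w$ from the
proof of Theorem~\ref{thm:unsound}. Stability was not used to show that
$N\notin\PL(\T)$, or that $U(w)$ is false in $A$. So $\chi_w$ is true in $A$,
by the argument just given. Lemmas~\ref{lem:rigid} and~\ref{lem:ladder} show
that $N\in\PL(\T+\chi_w)$.
\end{remark}

Our proof of Theorem~\ref{thm:main} uses the enumeration of $A$ by ordinals,
and it uses the alternative between \ref{caseA} and \ref{caseB} to make
$\T+\Gamma$ consistent. We leave the following open.

\begin{question}
Does Theorem~\ref{thm:main} hold for every $\Sigma$-sound extension of
$\kp[L_\alpha]$? What is the complexity of $\PL(\kp[A])$ when $A$ has no
$\Sigma_1(A)$ enumeration by ordinals?
\end{question}

\section{Appendix: proofs of the lemmas on towers}\label{sec:appendix}

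\begin{proof}[Proof of Lemma~\ref{lem:tower}]
Define the sets $K_\eta$, for $\eta<\beta$, by $\Sigma$-recursion. Since
$\prec$ is well-founded, $K_\eta$ is empty only if the earlier levels cover
$\omega$. This proves the first item.

By \ref{T2}, $c\mathrel Ea$ implies $c\prec a$. So the first $\beta$ levels
form an $E$-transitive set, and we can define
$\pi(a)=\{\pi(c):c\mathrel Ea\}$ on it by recursion on levels. The map $\pi$ is
injective by \ref{T1}, and $a\in X$ iff $\pi(a)\in w$ by \ref{T3}. We show by
induction on $\eta\le\beta$ that $\pi$ maps the first $\eta$ levels onto
$L_\eta[w]$. The zero and limit steps are immediate. For the successor step,
take $b\in K_\eta$. Then $\pi$ is an isomorphism of $\fm_b$ with $L_\eta[w]$.
By \ref{T2} it maps $\{a:a\preceq b\}$ onto the set of definable subsets of
$L_\eta[w]$, which is $L_{\eta+1}[w]$. This proves the second item. Notice that
we used only that $y$ reaches $\beta$.

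For the third item, \ref{T1}, \ref{T4} and the second item identify $\lambda$.
They also identify $\fm$ and $\preceq$ up to isomorphism. Condition \ref{T5}
fixes the numbering of the elements, and satisfaction relations are unique.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
The structure $L_\lambda[w]$ has a well-ordering definable without parameters.
So its definable elements form an elementary substructure. By G\"odel's
condensation lemma, this substructure is isomorphic to $L_\mu[w]$ for a limit
$\mu\le\lambda$. It satisfies $\rho$, so $\mu=\lambda$. Hence every element of
$L_\lambda[w]$ is definable without parameters.

Number the elements as \ref{T5} prescribes, and preorder them by the stage at
which they are constructed. This gives a critical $w$-tower of length
$\lambda$. The tower and its sequence of levels are obtained from $w$ and
$\lambda$ by $\Sigma$-recursion and $\Delta$-separation. So they lie in $A$ if
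$w$ and $\lambda$ do.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
In case \ref{caseA}, let $S(v,y)$ be $\{(0,0)\}$ if $\fm\models\rho_0$, and
empty otherwise. Let $\Bd(v,d,\beta)$ say that $\beta$ is a limit ordinal and
$L_\beta[v\oplus d]\models\rho_0$. Then \ref{S1} follows from $\SL$ applied to
the real $v\oplus d$. Property \ref{S2} follows from the second item of
Lemma~\ref{lem:tower} and the persistence of $\rho_0$. Property \ref{S3} holds
because $\fm\cong L_\lambda[v\oplus d]$.

In case \ref{caseB} we use a version of the Shoenfield tree. Let $\Th(v)$ be
the finitary theory in the language $\{\in,c\}$ with the following axioms:
\begin{itemize}
\item extensionality and $U(c)$;
\item every element of $c$ is a finite ordinal;
\item for each $n$, the sentence ``$c$ contains the $n$-th numeral'' if
$n\in v$, and its negation otherwise.
\end{itemize}
For a transitive set $u$ and $a\in u$, we have $(u,\in,a)\models\Th(v)$ iff
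$a=v$ and $u\models U(v)$. Let $\Bd(v,d,\beta)$ say that there is a transitive
$u\ni v$ with $u\models U(v)$, all of whose elements have rank less than
$\beta$. Then \ref{S1} is an instance of $\Sigma$-reflection.

Add constants $c_0,c_1,\dots$, and recursively enumerate all sentences as
$\varphi_0,\varphi_1,\dots$, in such a way that $\varphi_i$ contains $c_j$ only
for $j<i$. Let $H_i$ be the Henkin axiom $\exists z\,\chi(z)\to\chi(c_i)$ if
$\varphi_i$ is $\exists z\,\chi(z)$, and a tautology otherwise. For a finite
sequence $t=(\varepsilon_i,\ell_i)_{i<n}$ of elements of $2\times\omega$, put
\[
\Delta_t=\{\varphi_i:\varepsilon_i=1\}\cup\{\neg\varphi_i:\varepsilon_i=0\}.
\]
We call $t$ a \emph{node} if:
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} $\Th(v)\cup\{H_i:i\in\omega\}\cup\Delta_t$ is consistent in
finitary logic;
\item\label{N2} $\ell_i\prec\ell_j$ whenever the sentence $c_i\in c_j$ belongs
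to $\Delta_t$.
\end{enumerate}
Let $S(v,y)$ consist of the pairs $(t',t)$ of nodes such that $t'$ properly
extends $t$, with sequences coded by numbers. This definition is arithmetical.

To prove \ref{S2}, reason in $\T$. Let $u$ witness $\Bd(v,d,\beta)$, and let
$(K_\eta)_{\eta<\beta}$ be the first $\beta$ levels of $y$. Call a tuple
$(a_i)_{i<n}$ from $u$ \emph{faithful} if $H_0,\dots,H_{n-1}$ hold in
$(u,\in,v)$ when $c_i$ denotes $a_i$. The empty tuple is faithful, and every
faithful tuple has a faithful extension by one element. To a faithful tuple we
assign the sequence in which $\varepsilon_i$ is the truth value of $\varphi_i$
and $\ell_i$ is the least number in $K_{\mathrm{rank}(a_i)}$. Condition
\ref{N2} is clear. Condition \ref{N1} holds because each finite part of the
theory is true under a sufficiently long faithful extension. By
$\Sigma$-replacement the nodes obtained in this way form a set. It is non-empty
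and has no $S(v,y)$-minimal element.

To prove \ref{S3}, take an infinite descending sequence in $A$. Its union
determines a complete consistent Henkin theory extending $\Th(v)$. The term
model of this theory belongs to $A$, and each of its elements is named by some
$c_i$. Since $y$ has a length, $\prec$ is well-founded, so by \ref{N2} the term
model is well-founded. The rank function of a well-founded relation in $A$
belongs to $A$ \citep[Lemma~5.3]{mps}. By $\Sigma$-recursion, so does the
transitive collapse $u$ of the term model. Then $v\in u$ and $u\models U(v)$,
and hence $A\models U(v)$.
\end{proof}

\end{document}
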